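\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{con}[theorem]{Conditions}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SPH}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dhyp}{d_{\rm hyp}}
\newcommand{\loren}[2]{\langle #1,#2\rangle_{L}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\pow}{pow}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}

\title[Hyperbolic Laguerre tessellations via the future cone]{Hyperbolic Poisson-Laguerre tessellations\\ via the future cone}
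\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gusakova and Spanos characterized the Poisson processes of weighted points that generate a Laguerre tessellation of hyperbolic space, and identified the totally geodesic sections of these tessellations and of the ideal Poisson-Voronoi tessellation. We give a short, self-contained proof of these results. Interior and ideal generators are treated together, as a Poisson process on the future cone of Minkowski space with a mixture of the invariant measures $\dd p/E$ as intensity. The existence criterion then says that the mixing measure is finite on bounded sets, boundedness of the cells follows from one first moment computation, and all sectional formulas follow from one application of Tonelli's theorem.
\end{abstract}

\maketitle

\section{Introduction and main results}

In a Voronoi tessellation every point of a space is assigned to its nearest generator. In a Laguerre tessellation the generators carry weights, and distance is replaced by a power function depending on the weight. Weights are needed even for the study of the unweighted model, since they appear when a Voronoi tessellation is cut by a subspace. The purpose of this paper is to simplify the proofs of the basic theorems on Poisson-Laguerre tessellations in hyperbolic space $\HH^d$.

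\subsection{The Euclidean model}

In $\RR^d$ the power of a point $u$ with respect to a nucleus $v$ of weight $h$ is $|u-v|^2+h$, see \cite{Aur}. The diagrams generated by marked Poisson processes were studied by Lautensack and Zuyev \cite{LZ}. Gusakova, Kabluchko and Th\"ale \cite{GKT} identified the sections of Poisson-Voronoi tessellations as Poisson-Laguerre tessellations, and Gusakova and in Wolde-L\"ubke \cite{GW} treated sections for general weight densities. The mechanism is that, seen from a subspace, a generator acts like its orthogonal projection with an increased weight.

\subsection{The hyperbolic model}

The following model was introduced by Gusakova and Spanos \cite{GS}. Let
\[
\loren{x}{y}:=\sum_{i=1}^dx_iy_i-x_{d+1}y_{d+1},\qquad
\HH^d:=\{u\in\RR^{d+1}:\loren uu=-1,\ u_{d+1}>0\},
\]
and represent the ideal boundary by $\partial_\infty\HH^d:=\SPH^{d-1}\times\{1\}$. A \emph{generator} is a pair $(v,h)$ consisting of a nucleus $v\in\HH^d\cup\partial_\infty\HH^d$ and a weight $h>0$. Its power at $u\in\HH^d$ is
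\[
\pow((v,h),u):=-\loren{hv}{u}.
\]
Given a countable set $A$ of generators, the \emph{cell} of $a\in A$ is the set of $u\in\HH^d$ with $\pow(a,u)\le\pow(a',u)$ for all $a'\in A$. The cells with nonempty interior form the \emph{Laguerre diagram} $\cL(A)$.

For $\lambda>0$ and a measure $\mu$ on $(0,\infty)$, let $\cL^d(\mu,\lambda)$ be the diagram of a Poisson process on $\HH^d\times(0,\infty)$ with intensity measure $\lambda\Vol_{\HH^d}\otimes\mu$. The choice $\mu=\delta_1$ gives the Poisson-Voronoi tessellation $\cV^d(\lambda)$. Its low intensity limit is the \emph{ideal Poisson-Voronoi tessellation} $\cV^d_\infty$ of D'Achille, Curien, Enriquez, Lyons and \"Unel \cite{DCELU}. As in \cite{GS}, we realize $\cV_\infty^d$ as the diagram of a Poisson process on $\partial_\infty\HH^d\times(0,\infty)$ with intensity measure
\[
\Lambda_\infty:=\Vol_{\SPH^{d-1}}\otimes\,h^{d-2}\,\dd h.
\]
This is the description in \cite[Theorem~1.2]{DCELU}, with the marks $r$ used there proportional to $h^{d-1}$, because in the Poincar\'e ball the power of $((\theta,1),h)$ at $z$ is $h|z-\theta|^2/(1-|z|^2)$.

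\subsection{Main results}

We prove the four main theorems of \cite{GS}. Throughout, $\mu$ is a nonzero Borel measure on $(0,\infty)$ which is finite on compact sets, $\lambda>0$, and $\omega_m:=2\pi^{m/2}/\Gamma(m/2)$ is the surface area of $\SPH^{m-1}$. The terminology on tessellations is recalled in Section~\ref{sec:tess}.

\begin{theorem}\label{thm:existence}
Let $d\ge2$. The diagram $\cL^d(\mu,\lambda)$ is almost surely a tessellation if and only if
\begin{equation}\label{eq:condition}
\int_{(0,T]}h^{1-d}\,\mu(\dd h)<\infty\qquad\text{for all }T>0.
\end{equation}
In this case it is almost surely face-to-face and normal, and all its cells are bounded.
\end{theorem}

In the next three statements $1\le k\le d-1$, and $L_k$ is a fixed $k$-dimensional totally geodesic subspace of $\HH^d$, identified isometrically with $\HH^k$.

\begin{theorem}\label{thm:section}
If $\cL^d(\mu,\lambda)$ is almost surely a tessellation, then $\cL^d(\mu,\lambda)\cap L_k\stackrel d=\cL^k(\widetilde\mu,\lambda)$, where
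\[
\widetilde\mu(\dd h)=\Big[\omega_{d-k}\,h^k\int_{(0,h)}(h^2-t^2)^{\frac{d-k}2-1}\,t^{1-d}\,\mu(\dd t)\Big]\dd h.
\]
\end{theorem}

\begin{theorem}\label{thm:voronoi}
We have $\cV^d(\lambda)\cap L_k\stackrel d=\cL^k(\widetilde\mu,\lambda)$ with
\[
\widetilde\mu(\dd h)=\omega_{d-k}\,h^k(h^2-1)^{\frac{d-k}2-1}\mathbf 1_{\{h>1\}}\,\dd h.
\]
\end{theorem}

\begin{theorem}\label{thm:ideal}
We have $\cV^d_\infty\cap L_k\stackrel d=\cL^k(h^{d-2}\dd h,1)$.
\end{theorem}

The proof also shows that all these sections are almost surely normal, face-to-face tessellations with bounded cells.

\subsection{The method and earlier work}

The proofs in \cite{GS} represent the cells as projected facets of a polar intersection set. Boundedness is obtained by finding generators in all horoballs, using nets on large spheres and the Borel-Cantelli lemma; for a similar argument in the Voronoi case see \cite[Lemma~1]{CLP}. The interior and the ideal sections need separate changes of variables, and the ideal case uses a nondegeneracy result from \cite{DCELU}. Spanos \cite{Spa} has extended Theorems~\ref{thm:existence}--\ref{thm:voronoi} to all spaces of nonzero constant curvature, with interior nuclei, building on the same type of regularity conditions and generalizing the polar construction. The spherical case is not considered here.

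Our proof uses none of these steps. It rests on three observations.
\begin{enumerate}
\item Write $hv=(p,E)\in\RR^d\times\RR$ and $t=\sqrt{E^2-|p|^2}$. In the coordinates $(p,t)$ both the interior and the ideal intensity have the form $E^{-1}\dd p\,\nu(\dd t)$. Passing to a section discards some coordinates of $p$ and keeps $E$, so no Jacobian arises.
\item The minimal power $M(u)$ is a stationary random field. Hence, by Tonelli's theorem, some power of $M(u)/u_{d+1}$ is integrable over $\HH^d$. This forces the cells of interior nuclei to be bounded.
\item In general position, each cell is an orthant times a linear space near each of its points. This gives normality, and it reduces the geometric part of the section theorems to an identity between power functions.
\end{enumerate}

Several ingredients are borrowed. From \cite{GS} we take the encoding of generators as vectors $hv$, the linear projection onto the span of $L_k$, and the arguments for local finiteness, for the face-to-face property and for the necessity of \eqref{eq:condition}. Deducing normality from general position, and general position from the Mecke formula, is classical, see \cite[Chapter~10]{SW} and \cite{LZ,GS}. The measure $\dd p/E$ is the mass shell measure of relativistic physics \cite[Section~IX.8]{RS}. That the ideal intensity is a limit of renormalized volume measures goes back to \cite{DCELU,FMW}.

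\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:prelim} introduces the measures on the cone, and Section~\ref{sec:det} contains the deterministic geometry. Theorem~\ref{thm:existence} is proved in Section~\ref{sec:poisson}, and Theorems~\ref{thm:section}--\ref{thm:ideal} in Section~\ref{sec:sections}.

\section{Preliminaries}\label{sec:prelim}

We allow $d\ge1$ unless stated otherwise, since sections may be one-dimensional.

\subsection{Hyperbolic space}

We use the following standard facts, see \cite{Rat}. Write $u=(\bar u,u_{d+1})$ for $u\in\HH^d$, and let $o=(0,1)$. Then $\cosh\dhyp(u,w)=-\loren uw$ and $\Vol_{\HH^d}(\dd u)=\dd\bar u/u_{d+1}$. The isometries of $\HH^d$ are the \emph{Lorentz transformations}, by which we mean the linear maps preserving $\loren\cdot\cdot$ and $\HH^d$. They act transitively on the totally geodesic subspaces of each dimension. The \emph{Klein coordinate} $z=\bar u/u_{d+1}$ maps $\HH^d$ onto the open unit ball and maps geodesics to straight segments. We write $B(u,r)$ for a geodesic ball.

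\subsection{The future cone and its invariant measures}

The map $(v,h)\mapsto hv$ is a bijection from the set of generators onto the cone
\[
\cC^d:=\{x=(p,E)\in\RR^d\times(0,\infty):|p|\le E\},
\]
and we identify the two sets. Ideal nuclei correspond to $|p|=E$. The power function of $x=(p,E)$ is
\[
f_x(u):=-\loren xu=Eu_{d+1}-p\cdot\bar u>0,\qquad\text{so that}\quad f_x(o)=E.
\]
For $t\ge0$ define a measure $\sigma_t^d$ on $\cC^d$ by
\begin{equation}\label{eq:sigma}
\int\varphi\,\dd\sigma^d_t:=\int_{\RR^d}\varphi(p,E)\,\frac{\dd p}{E},\qquad E=\sqrt{t^2+|p|^2}.
\end{equation}
The letter $\nu$ will denote a nonzero $\sigma$-finite measure on $[0,\infty)$, with $\nu(\{0\})=0$ if $d=1$. We put
\[
\Lambda^d_\nu:=\int_{[0,\infty)}\sigma_t^d\,\nu(\dd t),
\]
and let $\xi^d_\nu$ be a Poisson process on $\cC^d$ with this intensity measure.

\begin{lemma}\label{lem:measure}
\begin{enumerate}
\item Under $(v,h)\mapsto hv$, the measure $\lambda\Vol_{\HH^d}\otimes\mu$ becomes $\Lambda_\nu^d$ with $\nu(\dd t)=\lambda t^{1-d}\mu(\dd t)$. For $d\ge2$, the measure $\Lambda_\infty$ becomes $\Lambda^d_{\delta_0}$.
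\item Every $\Lambda_\nu^d$ is invariant under Lorentz transformations.
\item Every $\Lambda_\nu^d$ vanishes on affine hyperplanes of $\RR^{d+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $t>0$ and $(p,E)=tv$ with $v\in\HH^d$ we have $\dd p/E=t^{d-1}\dd\bar v/v_{d+1}=t^{d-1}\Vol_{\HH^d}(\dd v)$. For $t=0$ and $(p,E)=h(\theta,1)$, polar coordinates give $\dd p/E=h^{d-2}\,\dd h\,\Vol_{\SPH^{d-1}}(\dd\theta)$.

(2) For $t>0$ we have just seen that $\sigma_t^d$ is a multiple of the image of $\Vol_{\HH^d}$ under $v\mapsto tv$, so it is invariant. For $d\ge2$ the function $1/|p|$ is locally integrable. By dominated convergence, $\sigma_t^d\to\sigma^d_0$ vaguely on $\RR^{d+1}$ as $t\downarrow0$, so $\sigma_0^d$ is invariant too.

(3) Let $(\alpha,\beta)\in\RR^d\times\RR$ be nonzero. If $\alpha\cdot p+\beta E=\gamma$ and $E=\sqrt{t^2+|p|^2}$, then $p$ is a zero of the polynomial $\beta^2(t^2+|p|^2)-(\gamma-\alpha\cdot p)^2$. This polynomial is nonzero, because $t^2+|p|^2$ is not the square of an affine function when $d\ge2$ or $t>0$. So its zero set is Lebesgue-null.
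\end{proof}

Besides the void probabilities, we need two facts about a Poisson process with $\sigma$-finite intensity measure $\Lambda$. By the mapping theorem \cite[Theorem~5.1]{LP}, its image under a measurable map is a Poisson process with the image of $\Lambda$ as intensity measure. By the Mecke formula \cite[Theorem~4.4]{LP}, the expected number of $m$-tuples of distinct points of the process in a measurable set $S$ is $\Lambda^{\otimes m}(S)$.

\subsection{Tessellations}\label{sec:tess}

A \emph{tessellation} of $\HH^d$ is a locally finite covering by closed, geodesically convex sets with nonempty and pairwise disjoint interiors. It is \emph{face-to-face} if any two distinct cells that meet do so in a common face. It is \emph{normal} if, in addition, for $0\le j\le d-1$ each $j$-dimensional face of a cell lies in exactly $d-j+1$ cells. The \emph{section} $\cL\cap L_k$ of a diagram $\cL$ consists of those sets $C\cap L_k$, $C\in\cL$, which have nonempty interior in $L_k$.

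\section{Deterministic Laguerre diagrams}\label{sec:det}

Let $X\subset\cC^d$ be nonempty and countable. The minimal power and the cell of $x\in X$ are
\[
M(u):=\inf_{x\in X}f_x(u),\qquad C(x,X)=\{u\in\HH^d:f_x(u)=M(u)\}.
\]
For all $x\in\cC^d$ and $u,w\in\HH^d$ we have
\begin{equation}\label{eq:harnack}
f_x(u)\le e^{\dhyp(u,w)}f_x(w).
\end{equation}
Indeed, after a Lorentz transformation $w=o$ and $u=(\theta\sinh r,\cosh r)$ with $|\theta|=1$, and then $f_x(u)\le E\cosh r+|p|\sinh r\le e^rE$. Taking infima shows that $M$ satisfies \eqref{eq:harnack} as well.

\begin{con}
We consider the following properties of $X$.
\begin{enumerate}
\item[(F)] For every $T>0$, only finitely many $(p,E)\in X$ have $E\le T$.
\item[(G)] Any $d+2$ or fewer distinct points of $X$ are affinely independent.
\item[(I)] The function $R(u):=M(u)/u_{d+1}$ satisfies $\int R^a\,\dd\Vol_{\HH^d}<\infty$ for some $a>0$.
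\end{enumerate}
\end{con}

\begin{proposition}\label{prop:det}
\begin{enumerate}
\item If \textup{(F)} and \textup{(G)} hold, then $\cL(X)$ is a normal, face-to-face tessellation, and every nonempty cell has nonempty interior.
\item If \textup{(I)} holds, then the cell of every $(p,E)\in X$ with $|p|<E$ is bounded.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Write $C_x=C(x,X)$. The inequalities $f_x\le f_y$ are affine in the Klein coordinate, so $C_x$ is closed and convex. For $x\ne y$,
\[
C_x\cap C_y=C_x\cap\{f_x=f_y\}=C_y\cap\{f_x=f_y\}.
\]
If this set is nonempty, then $\{f_x=f_y\}$ is a hyperplane supporting both cells. Thus the cells meet in a common face and have disjoint interiors.

Fix $y=(p',E')\in X$ and $r>0$. By \eqref{eq:harnack}, every $x=(p,E)$ with $E>e^{2r}E'$ satisfies $f_x\ge e^{-r}E>e^rE'\ge f_y$ on $B(o,r)$. By (F), on this ball $M$ is therefore the minimum of finitely many $f_x$. Their cells cover the ball, and no other cell meets it.

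Now fix $u\in\HH^d$, and let $x_0,\dots,x_m$, in any order, be the generators whose cells contain $u$. By the previous paragraph and continuity, $M=\min_if_{x_i}$ near $u$. Apply a Lorentz transformation moving $u$ to $o$. Then $x_i=(p_i,E)$ with the same $E=M(o)$ for all $i$. By (G), $m\le d$ and $p_0,\dots,p_m$ are affinely independent in $\RR^d$. In the Klein coordinate, $C_{x_0}$ agrees near $0$ with
\[
\{z\in\RR^d:(p_0-p_i)\cdot z\ge0,\ i=1,\dots,m\},
\]
which is linearly isomorphic to $[0,\infty)^m\times\RR^{d-m}$. Hence $C_{x_0}$ has nonempty interior, and the face of $C_{x_0}$ containing $u$ in its relative interior has dimension $d-m$. In particular all nonempty cells belong to $\cL(X)$, which is thus a face-to-face tessellation.

Finally, let $F$ be a $j$-dimensional face of a cell, and take $u$ in the relative interior of $F$. By the face-to-face property, a cell contains $F$ if and only if it contains $u$. There are $m+1$ such cells, and $j=d-m$. This is normality.

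(2) The function $u\mapsto u_{d+1}$ is the power function of $o\in\cC^d$. Applying \eqref{eq:harnack} to it and to $M$ gives $R(u)\le e^2R(w)$ for $w\in B(u,1)$. Therefore
\[
R(u)^a\le\frac{e^{2a}}{\Vol_{\HH^d}(B(o,1))}\int_{B(u,1)}R^a\,\dd\Vol_{\HH^d},
\]
and by (I) the right side tends to $0$ as $\dhyp(o,u)\to\infty$. But on the cell of $(p,E)$ we have $R(u)=E-p\cdot\bar u/u_{d+1}\ge E-|p|>0$. So this cell is bounded.
\end{proof}

\section{Existence of Poisson-Laguerre tessellations}\label{sec:poisson}

Everything in this section is governed by the function
\[
N(T):=\Lambda_\nu^d(\{(p,E):E\le T\}).
\]
If $M$ denotes the minimal power of $\xi_\nu^d$, then $f_x(o)=E$ gives
\begin{equation}\label{eq:void}
\mathbb P(M(o)>T)\le e^{-N(T)}.
\end{equation}

\begin{lemma}\label{lem:N}
For $0<b<T/2$,
\[
\frac{\omega_d}2\,\nu([0,b])\int_b^{T/2}r^{d-2}\,\dd r\ \le\ N(T)\ \le\ \omega_d\,\nu([0,T])\int_0^Tr^{d-2}\,\dd r,
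\]
where the upper bound is asserted for $d\ge2$.
\end{lemma}

\begin{proof}
Use polar coordinates for $p$ in \eqref{eq:sigma}. For the lower bound keep only $t\le b\le|p|\le T/2$, where $E\le2|p|\le T$. For the upper bound note that $E\ge\max(t,|p|)$.
\end{proof}

\begin{proposition}\label{prop:poisson}
Let $d\ge1$, and suppose that $N(T)<\infty$ for all $T>0$. Then $\xi_\nu^d$ is almost surely nonempty and satisfies \textup{(F)}, \textup{(G)} and \textup{(I)}.
\end{proposition}

\begin{proof}
Condition (F) holds because $N(T)$ is the expected number of points with $E\le T$.

In an affinely dependent $m$-tuple with $2\le m\le d+2$, some entry lies in the affine hull of the others, and this hull is contained in a hyperplane of $\RR^{d+1}$. By Lemma~\ref{lem:measure}(3) and Tonelli's theorem, such tuples form a $(\Lambda_\nu^d)^{\otimes m}$-null set. The Mecke formula gives (G).

Choose $b>0$ with $\nu([0,b])>0$. By Lemma~\ref{lem:N}, $N(T)$ grows at least linearly if $d\ge2$, and at least like a positive multiple of $\log T$ if $d=1$. In either case \eqref{eq:void} shows that the process is almost surely nonempty and that $\mathbb E[M(o)^a]<\infty$ for some $a>d-1$. By Lemma~\ref{lem:measure}(2), $M(u)$ has the same law as $M(o)$ for every $u$. Hence
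\[
\mathbb E\int_{\HH^d}\Big(\frac{M(u)}{u_{d+1}}\Big)^a\Vol_{\HH^d}(\dd u)
=\mathbb E[M(o)^a]\int_{\RR^d}\frac{\dd\bar u}{(1+|\bar u|^2)^{(a+1)/2}}<\infty,
\]
and (I) holds almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
By Lemma~\ref{lem:measure}(1), the generating process is $\xi_\nu^d$ with $\nu(\dd t)=\lambda t^{1-d}\mu(\dd t)$. Condition \eqref{eq:condition} says that $\nu$ is finite on bounded sets. If it holds, then $N$ is finite by Lemma~\ref{lem:N}. All nuclei lie in $\HH^d$, so Propositions~\ref{prop:poisson} and~\ref{prop:det} give all the asserted properties.

If \eqref{eq:condition} fails, then $\nu([0,b])=\infty$ for every $b>0$, since $\mu$ is finite on compact subsets of $(0,\infty)$. By Lemma~\ref{lem:N}, $N(T)=\infty$ for every $T>0$, and \eqref{eq:void} gives $M(o)=0$ almost surely. As all powers are positive, $o$ lies in no cell.
\end{proof}

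\begin{remark}
For $d=1$ we have $N(T)=2\lambda\int_{(0,T]}\arcosh(T/h)\,\mu(\dd h)$. This is finite for all $T$ if $\int_{(0,1]}\log(1/h)\,\mu(\dd h)<\infty$, and infinite for all $T$ otherwise. So the same proof yields the one-dimensional criterion of \cite{GS}.
\end{remark}

\section{Totally geodesic sections}\label{sec:sections}

\subsection{Poisson-Laguerre tessellations}

The three section theorems are special cases of the following statement, in which interior and ideal nuclei may also occur together.

\begin{proposition}\label{prop:section}
Let $1\le k\le d-1$, and let $\nu$ be a nonzero measure on $[0,\infty)$ which is finite on bounded sets. Then $\cL(\xi_\nu^d)\cap L_k\stackrel d=\cL(\xi^k_{\widetilde\nu})$, where $\widetilde\nu$ is the image of $\nu(\dd t)\,\dd q$ on $[0,\infty)\times\RR^{d-k}$ under $(t,q)\mapsto\sqrt{t^2+|q|^2}$. Explicitly,
\begin{equation}\label{eq:nutilde}
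\widetilde\nu(\dd h)=\Big[\omega_{d-k}\,h\int_{[0,h)}(h^2-t^2)^{\frac{d-k}2-1}\,\nu(\dd t)\Big]\dd h.
\end{equation}
The section is almost surely a normal, face-to-face tessellation with bounded cells.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:section}]
By Theorem~\ref{thm:existence}, $\nu(\dd t)=\lambda t^{1-d}\mu(\dd t)$ is finite on bounded sets. For this $\nu$, formula \eqref{eq:nutilde} reads $\widetilde\nu(\dd h)=\lambda h^{1-k}\widetilde\mu(\dd h)$. Apply Proposition~\ref{prop:section}, and Lemma~\ref{lem:measure}(1) in the dimensions $d$ and $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:section}]
By Lemma~\ref{lem:measure}(2) we may assume that $L_k=\{u\in\HH^d:u_{k+1}=\dots=u_d=0\}$. Write the points of $\cC^d$ as $(p,q,E)$ with $p\in\RR^k$ and $q\in\RR^{d-k}$, and define
\[
\pi:\cC^d\to\cC^k,\qquad\pi(p,q,E):=(p,E).
\]
On $L_k$ we have $f_x=f_{\pi x}$. So, with $\xi=\xi_\nu^d$,
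\[
C(x,\xi)\cap L_k=C(\pi x,\pi\xi)\qquad\text{for all }x\in\xi.
\]
By Lemma~\ref{lem:N} and Propositions~\ref{prop:poisson} and~\ref{prop:det}(1), almost surely every nonempty cell $C(x,\xi)$ belongs to $\cL(\xi)$. Keeping the sets with nonempty interior in $L_k$ on both sides, we obtain $\cL(\xi)\cap L_k=\cL(\pi\xi)$ almost surely.

For measurable $\varphi\ge0$ on $\cC^k$, Tonelli's theorem gives, with $E=\sqrt{(t^2+|q|^2)+|p|^2}$,
\[
\int\varphi\circ\pi\,\dd\Lambda^d_\nu
=\int_{[0,\infty)}\int_{\RR^{d-k}}\Big(\int_{\RR^k}\varphi(p,E)\,\frac{\dd p}E\Big)\,\dd q\,\nu(\dd t).
\]
By \eqref{eq:sigma}, the inner integral is $\int\varphi\,\dd\sigma^k_h$ with $h=\sqrt{t^2+|q|^2}$. Hence the image of $\Lambda_\nu^d$ is $\Lambda^k_{\widetilde\nu}$, and $\pi\xi\stackrel d=\xi^k_{\widetilde\nu}$ by the mapping theorem. Formula \eqref{eq:nutilde} follows from polar coordinates $r=|q|$, since $r^{d-k-1}\dd r=(h^2-t^2)^{\frac{d-k}2-1}h\,\dd h$.

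The measure $\widetilde\nu$ is nonzero, finite on bounded sets, and has no atom at $0$. In particular $\pi\xi$ almost surely has no ideal nuclei. As $\pi$ preserves $E$, the processes $\pi\xi$ and $\xi$ have the same finite function $N$. Propositions~\ref{prop:poisson} and~\ref{prop:det} in dimension $k$ now give the last assertion.
\end{proof}

\subsection{Poisson-Voronoi tessellations}

Here all weights are equal to one.

\begin{proof}[Proof of Theorem~\ref{thm:voronoi}]
The measure $\mu=\delta_1$ satisfies \eqref{eq:condition}. Insert it into Theorem~\ref{thm:section}.
\end{proof}

\subsection{Ideal Poisson-Voronoi tessellations}

This case corresponds to an atom of $\nu$ at the origin.

\begin{proof}[Proof of Theorem~\ref{thm:ideal}]
By Lemma~\ref{lem:measure}(1), $\cV_\infty^d=\cL(\xi^d_{\delta_0})$. For $\nu=\delta_0$, formula \eqref{eq:nutilde} gives
\[
\widetilde\nu(\dd h)=\omega_{d-k}\,h^{1-k}\,h^{d-2}\,\dd h.
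\]
By Proposition~\ref{prop:section} and Lemma~\ref{lem:measure}(1), the section has the law of $\cL^k(h^{d-2}\dd h,\omega_{d-k})$. Multiplying all weights by $c>0$ changes no cell and multiplies this intensity measure by $c^{1-d}$. The choice $c=\omega_{d-k}^{1/(d-1)}$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aur}
F.~Aurenhammer.
Power diagrams: properties, algorithms and applications.
\emph{SIAM J. Comput.}, 16:78--96, 1987.

\bibitem{CLP}
M.~Carrasco, P.~Lessa, and E.~Paquette.
A Furstenberg type formula for the speed of distance stationary sequences.
arXiv:1710.00733.

\bibitem{DCELU}
M.~D'Achille, N.~Curien, N.~Enriquez, R.~Lyons, and M.~\"Unel.
Ideal Poisson-Voronoi tessellations on hyperbolic spaces.
arXiv:2303.16831.

\bibitem{FMW}
M.~Fr\k{a}czyk, S.~Mellick, and A.~Wilkens.
Poisson-Voronoi tessellations and fixed price in higher rank.
arXiv:2307.01194.

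\bibitem{GW}
A.~Gusakova and M.~in Wolde-L\"ubke.
Poisson-Laguerre tessellations.
arXiv:2407.01116.

\bibitem{GKT}
A.~Gusakova, Z.~Kabluchko, and C.~Th\"ale.
Sectional Voronoi tessellations: characterization and high-dimensional limits.
arXiv:2301.03297.

\bibitem{GS}
A.~Gusakova and P.~Spanos.
Random Laguerre tessellations in hyperbolic space.
arXiv:2611.14063.

\bibitem{LP}
G.~Last and M.~Penrose.
\emph{Lectures on the Poisson Process}.
Cambridge University Press, 2018.

\bibitem{LZ}
C.~Lautensack and S.~Zuyev.
Random Laguerre tessellations.
\emph{Adv. in Appl. Probab.}, 40:630--650, 2008.

\bibitem{Rat}
J.~G. Ratcliffe.
\emph{Foundations of Hyperbolic Manifolds}.
Springer, second edition, 2006.

\bibitem{RS}
M.~Reed and B.~Simon.
\emph{Methods of Modern Mathematical Physics II: Fourier Analysis, Self-Adjointness}.
Academic Press, 1975.

\bibitem{SW}
R.~Schneider and W.~Weil.
\emph{Stochastic and Integral Geometry}.
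Springer, 2008.

\bibitem{Spa}
P.~Spanos.
Laguerre tessellations in spaces of constant curvature and their sectional distributions.
arXiv:2611.17227.

\end{thebibliography}

\end{document}
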